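\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ran}{\R_{\mathrm{an},\exp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\def\parag#1{\medskip\noindent{\textbf{#1.}}}

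\title{An O-minimal Hardy Field Closed under Indefinite Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The principal indefinite sum $\Sigma g$ of Marichal and Zena\"idi is the solution to $f(x+1)-f(x)=g(x)$ selected by a convexity condition, in the way Bohr-Mollerup's theorem selects $\ln\Gamma$. Starting from $x$ and the constants, we show that $\Sigma$ can be combined in any order with arithmetic operations, powers, logarithms, composition, differentiation, and integration without producing oscillation: all the resulting germs are definable in one o-minimal expansion of $\Ran$. We extend $\Sigma$ to a Hardy field that contains the exponentials $e^{cx}$ and is closed under summation, and we characterize this extension by a uniqueness theorem. The same structure defines the sums of a large algebra of functions that includes $e^{-x^{3/2}}$, $1/(e^{\sqrt x}-1)$, and the reciprocal of the Barnes $G$-function.
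\end{abstract}

\section{Introduction}

We study the equation $\Delta f=g$, where $\Delta f(x)=f(x+1)-f(x)$. Bohr and Mollerup \cite{BM} proved that, for $g(x)=\ln x$, its convex solutions are the functions $c+\ln\Gamma$. Krull \cite{Kru} and Webster \cite{Web} extended this result to a class of functions $g$, and Marichal and Zena\"idi carried it to all orders of convexity.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{MZ}}]\label{thm:MZ}
Let $q\in\N$ and let $g\colon(0,\infty)\to\R$ be eventually $q$-convex or $q$-concave, with $\Delta^qg(n)\to0$. Then $\Delta f=g$ has exactly one eventually $q$-convex or $q$-concave solution with $f(1)=0$.
\end{theorem}

This solution is denoted by $\Sigma g$ and is called a \emph{principal indefinite sum}, or a \emph{multiple $\log\Gamma$-type function}. Two hopes run through \cite{MZ}. One is that these functions may be regarded as elementary, as Artin regarded $\Gamma$. The other is that $\Sigma$ is as basic an operation as the antiderivative. Convexity alone cannot support these hopes, since the domain of $\Sigma$ is not closed under subtraction and contains no growing exponential.

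A basic property of the functions built from $\exp$ and $\ln$ is that no finite combination of them oscillates. Its modern form is \emph{o-minimality}: an expansion of the real field is o-minimal if each of its definable subsets of $\R$ is a finite union of points and intervals. The expansion $\Ran$ by $\exp$ and all restricted analytic functions is o-minimal \cite{DMM94}, and adjoining antiderivatives always preserves o-minimality \cite{Spe}. The gamma function is not definable in $\Ran$ \cite{DMM97}, but van den Dries and Speissegger \cite{DS} constructed a larger o-minimal structure that defines it. Here we prove o-minimality for a class that is closed under $\Sigma$ itself.

We work with germs at $+\infty$. A \emph{Hardy field} is a field of real germs closed under differentiation. We call a continuous germ $f=O(e^{Cx})$ \emph{principal} if its Laplace transform $\hat f(s)=\int_{x_0}^\infty f(x)e^{-sx}dx$ extends holomorphically to $\{\re s>0\}\setminus\R$ and
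\[
\varepsilon\,\hat f(\varepsilon+2\pi im)\to0\quad\text{as $\varepsilon\to0^+$, for every integer $m\ne0$.}
\]

\begin{theorem}[Closure under summation]\label{thm:A}
There exist an o-minimal expansion $\cS$ of\/ $\Ran$ and Hardy fields $\cL\subset\cH$ of analytic $\cS$-definable germs with the following properties.
\begin{enumerate}
\item[(a)] $\cL$ contains $\R$ and $x$. It is closed under logarithms and real powers of positive germs, under functions analytic at the limit of their (bounded) arguments, and under composition $f\circ\varphi$ with $\varphi\to+\infty$. Moreover, $\cH=\{f(e^x):f\in\cL\}$.
\item[(b)] Every $g\in\cH$ has an antiderivative in $\cH$, and $\Delta f=g$ has a solution $f\in\cH$. Up to an additive constant, this is the only principal solution.
\item[(c)] If $g\in\cL$, then both germs in (b) lie in $\cL$, and $f=c+\Sigma g$ for some $c\in\R$.
\end{enumerate}
\end{theorem}

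Our second result allows exponentials of arbitrary members of $\cL$, and in particular multiple $\Gamma$-type functions. Let $\cE$ be the set of germs
\begin{equation}\label{eq:E}
g=e^{A_0}\,U(e^{-A_1},\dots,e^{-A_l}),
\end{equation}
where $U$ is a real convergent power series, $A_0,\dots,A_l\in\cL$, $A_0\le Cx$, and $A_1,\dots,A_l\to+\infty$.

\begin{theorem}[Sums with exponential terms]\label{thm:B}
The structure $\cS$ can be chosen so that, for every $g\in\cE$, the equation $\Delta f=g$ has an $\cS$-definable solution. This solution is unique up to an additive constant, and it is $c+\Sigma g$ whenever $g$ lies in the domain of\/ $\Sigma$.
\end{theorem}

\begin{example}
The field $\cL$ contains $\ln\Gamma$, the digamma function $\psi$, the logarithms of the Barnes $G$-function and of all multiple gamma functions, and the logarithmic integral. It also contains nested expressions such as
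\[
\Sigma_x\left(\frac{\ln G(x^2)}{\psi(x^{\sqrt2})}\;\Big(\Sigma_x\frac1{\ln(x+1)}\Big)^{1/3}\right).
\]
The set $\cE$ contains $\ln(1-q^x)$ for $0<q<1$, $s^x/\Gamma(x+1)$, $1/G(x)$, $e^{-x^{3/2}}$, $1/(e^{\sqrt x}-1)$, and $e^{x+\sqrt x}/\ln x$.
\end{example}

We do not claim that $\cS$ defines $\Sigma g$ for \emph{every} definable $g$ in the domain of $\Sigma$. Proposition~\ref{prop:nowhere} shows that such a statement is beyond any theory of analytic germs.

\parag{Outline of the paper} Section~2 recalls the external results we need. In Section~3 we introduce an algebra of functions of several ordered variables and define $\cL$ and $\cH$. In Section~4 we prove an o-minimality theorem for this algebra. In Section~5 we show that sums and integrals can be computed inside it, which proves both theorems. Applications, historical notes, and open questions follow.

\parag{Notation} We write $\ln_k$ for the $k$th iterate of $\ln$. In estimates, $c$ and $C$ are positive constants that may change from line to line. They never depend on the variables or on the index $p$.

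\section{Preliminaries}

A zero of a smooth map $\R^m\to\R^m$ is \emph{regular} if the Jacobian determinant does not vanish there.

\begin{theorem}[Lion \cite{Lio}, building on Wilkie \cite{Wil}]\label{thm:Lion}
For each $m$, let $\mathfrak F_m$ be an $\R$-algebra of smooth functions on $\R^m$ containing the affine functions. Suppose that this family is closed under partial derivatives, right composition with affine maps, and reciprocals of nowhere vanishing functions. If every map in $\mathfrak F_m^m$ has finitely many regular zeros, for all $m$, then the family generates an o-minimal structure.
\end{theorem}

\begin{theorem}[Speissegger \cite{Spe}]\label{thm:Pf}
Every o-minimal expansion of the real field has an o-minimal expansion, its Pfaffian closure, in which each continuous definable function on an interval has a definable antiderivative.
\end{theorem}

The next lemma is the two-constants theorem for a slit half-strip. The harmonic measure of the slit is bounded from below by comparison with $\sinh\frac{\pi(s-\sigma)}{a+b}\sin\frac{\pi(\theta+b)}{a+b}$.

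\begin{lemma}\label{lem:strip}
Let $a,b>0$ and $\sigma'\ge\sigma+3$. Let $F$ be holomorphic with $|F|\le1$ on $\{s+i\theta:s>\sigma,\ -b<\theta<a\}$, and suppose that $|F(s)|\le e^{-M}$ for $s\ge\sigma'$, where $M>0$. Then
\[
\ln|F(s)|\le-c(a,b)\,M\,e^{-\pi(\sigma'-\sigma)/(a+b)}\qquad\text{for }\sigma+1\le s\le\sigma+2 .
\]
\end{lemma}

\section{A quasianalytic algebra}

In this section we define the functions from which all our germs are built. Their variables will eventually be replaced with iterated logarithms, but it is essential to keep them independent.

\subsection{Definition and normal form}

We write points of $\C^r\times\C^n$ as $(\zeta,z)$, with $\zeta_j=s_j+i\theta_j$ and $s_0=1$. The \emph{cusp} $\Omega(N)$ is the convex domain
\[
s_j>Ns_{j-1},\qquad|\theta_j|<1/N,\qquad|z_k|<1/N\qquad(1\le j\le r,\ 1\le k\le n).
\]
We identify functions that agree on some cusp, and $o(1)$ means uniformly small as $N\to\infty$. The \emph{level} of $\alpha\in\R^r\setminus\{0\}$ is the index of its last nonzero coordinate. We write $\alpha>0$ if this coordinate is positive.

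For $r\ge1$, an integer $p\ge2$, and $a,b\in(0,\pi)$, we obtain $\Omega_p(N,a,b)$ from $\Omega(N)$ by weakening the condition on $\theta_r$ to
\begin{equation}\label{eq:wide}
|\theta_r|<1/N\quad\text{or}\quad-b\,s_r<\theta_r\ln p<a\,s_r\quad\text{or}\quad s_r>N\ln p .
\end{equation}
These domains shrink as $p$ or $N$ grows. If $a'<a$, $b'<b$, and $N'$ is large, then $\Omega_p(N,a,b)$ contains a neighborhood of $\Omega_p(N',a',b')$ whose radius does not depend on $p$. We use Cauchy's estimates in this way without comment.

\begin{definition}\label{def:app}
Holomorphic functions $F_p$ on $\Omega_p(N,a,b)$, $p\ge2$, are \emph{approximants of $F$ of aperture $(a,b)$} if they converge to $F$ on $\Omega(N)$ and the following conditions hold.
\begin{enumerate}
\item[(i)] $|F_2|\le Ce^{Cs_r}$, and $|F_{p+1}-F_p|\le Ce^{Cs_r-cp}$ on $\Omega_{p+1}(N,a,b)$.
\item[(ii)] When the other variables are fixed and $s_r$ is large, $F_p$ is the sum of an absolutely convergent series $\sum_{\lambda\in\Lambda}F_{p,\lambda}\,e^{-\lambda\zeta_r}$. Here $\Lambda$ is a fixed translate of a finitely generated additive monoid of nonnegative reals.
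\end{enumerate}
\end{definition}

The number of elements of $\Lambda$ below $T$ grows polynomially in $T$, and the positive ones lie in a finitely generated monoid of nonnegative reals. Put $\sigma_p=N\max\{\ln p,s_{r-1}\}$. By Cauchy's theorem, $F_{p,\lambda}$ is the mean value of $F_pe^{\lambda\zeta_r}$ on any vertical line in the half-plane $s_r>\sigma_p$. Hence it is holomorphic in the other variables, and
\begin{equation}\label{eq:coef}
|F_{p,\lambda}|\le Ce^{(\lambda+C)\sigma_p},\qquad|F_{p+1,\lambda}-F_{p,\lambda}|\le Ce^{(\lambda+C)\sigma_{p+1}-cp},
\end{equation}
with constants independent of $\lambda$. The series therefore represents $F_p$ on this whole half-plane. Moreover, the \emph{coefficients} $F_\lambda=\lim_pF_{p,\lambda}$ are all holomorphic on one cusp in $(\zeta_1,\dots,\zeta_{r-1},z)$.

\begin{lemma}[Quasianalyticity]\label{lem:qa}
Let $F_p$ be approximants of $F$ of aperture $(a,b)$.
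\begin{enumerate}
\item[(a)] For $\mu\in\R$, the functions $F_p-\sum_{\lambda<\mu}F_{p,\lambda}e^{-\lambda\zeta_r}$ satisfy (i) with $e^{Cs_r}$ replaced by $e^{Cs_{r-1}-\mu s_r}$. In particular, $\sum F_\lambda e^{-\lambda\zeta_r}$ is an asymptotic expansion of $F$, so the $F_\lambda$ depend only on $F$.
\item[(b)] If $a+b>\pi$ and every $F_\lambda$ vanishes, then $F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $s_r\ge\sigma_{p+1}+1$, sum the bounds \eqref{eq:coef} over $\lambda\ge\mu$. For smaller $s_r$, bound the difference $F_{p+1}-F_p$ and the finitely many subtracted terms separately. In both cases the new difference is at most $Ce^{C\sigma_{p+1}-cp-\mu s_r}$. Finally, $e^{\sigma_{p+1}}\le(p+1)^Ne^{Ns_{r-1}}$, and powers of $p$ are absorbed by $e^{-cp}$. The function $F_2$ is treated in the same way.

(b) By the identity theorem, the $F_\lambda$ vanish on their common cusp. Fix a point of that cusp. By (a), we may assume that all exponents are nonnegative, that $|F_p|\le C$, and that $|F-F_p|\le Ce^{-cp}$. For large $p$, summing the second bound in \eqref{eq:coef} from $p$ to infinity gives $|F_{p,\lambda}|\le e^{-cp}$ for $\lambda\le\sqrt p$. For the other exponents we have $|F_{p,\lambda}|\le Ce^{\lambda\sigma_p}$. Hence $|F(s)|\le Ce^{-\sqrt p/2}$ for real $s\ge N\ln p+1$. So there is $\kappa>0$ such that
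\begin{equation}\label{eq:kappa}
|F(s)|\le\exp(-e^{\kappa s})\qquad\text{for all large real $s$.}
\end{equation}

We now improve $\kappa$. Choose $\varepsilon>0$ with $\gamma=\pi(1+\varepsilon)/(a+b)<1$. Put $k=(1+\varepsilon)\kappa$ and $\sigma=(\ln p)/k$. For large $p$, the domain of $F_p$ contains the half-strip $s>\sigma$, $-b/k<\theta<a/k$. By \eqref{eq:kappa}, $|F_p(s)|\le Ce^{-cp}$ for $s\ge(1+\varepsilon)\sigma$. Lemma~\ref{lem:strip} gives
\[
\ln|F(s)|\le C-c\,p\,e^{-\gamma\varepsilon\kappa\sigma}=C-c\,e^{(1+\varepsilon(1-\gamma))\kappa\sigma}\qquad(\sigma+1\le s\le\sigma+2).
\]
As $p$ varies, these intervals cover a half-line. Thus \eqref{eq:kappa} holds with $\kappa$ multiplied by the fixed factor $1+\varepsilon(1-\gamma)/2$. After finitely many steps we have $\kappa>\pi N/2$. We then apply Lemma~\ref{lem:strip} to $F$ on the strip $|\theta|<1/N$ and let $\sigma'\to\infty$. This gives $F=0$.
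\end{proof}

\begin{definition}
Let $\cA^{0,n}=\C\{z\}$. For $r\ge1$, we say that $F\in\cA^{r,n}$ if there is $a>\pi/2$ such that $F$ has approximants of aperture $(a,b)$ for every $b<\pi/2$, and if all its coefficients $F_\lambda$ lie in $\cA^{r-1,n}$.
\end{definition}

The asymmetry between $a$ and $b$ is what will allow us to integrate growing terms. By induction on $r$, the set $\cA^{r,n}$ is a $\C$-algebra closed under partial derivatives. It contains $\cA^{r-1,n}$ (use constant approximants) and the monomials $e^{\alpha\cdot\zeta}$. Isolating the first nonzero coefficient and using Lemma~\ref{lem:qa}, we see by induction that every nonzero $F\in\cA^{r,n}$ has a \emph{normal form}
\begin{equation}\label{eq:nf}
F=e^{-\alpha\cdot\zeta}\big(F^*(z)+S_1+\dots+S_r\big),\qquad F^*\ne0,\quad S_j\in\cA^{j,n},\quad S_j=O(e^{-cs_j}).
\end{equation}
We call $\alpha$ the \emph{exponent} of $F$.

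An element $S$ is \emph{small} if $S=o(1)$. In this case its coefficients with $\lambda<0$ vanish, and its coefficient $S_0$ at $\lambda=0$ is small. By Lemma~\ref{lem:qa}(a), we can and always do choose its approximants to be $S_0+O(e^{-cs_r})$, with consecutive differences $O(e^{-cp})$. From \eqref{eq:nf} and Cauchy's estimates we also get
\begin{equation}\label{eq:der}
\partial S/\partial\zeta_j=O(e^{-cs_j}).
\end{equation}
An element is \emph{prepared} if it is $0$ or has the form $\kappa\,e^{-\alpha\cdot\zeta}(1+S)$, with $\kappa\in\C\setminus\{0\}$ and $S$ small. For $F\neq0$ this means that $F^*(0)\ne0$. In particular, every element of $\cA^{r,0}$ is prepared.

\subsection{Substitution}

We also need functions with additional variables $w$, which will stand for much smaller quantities. Let $\cB$ consist of the functions $H(\zeta,z,w)$ that are holomorphic and $O(e^{Cs_r})$ on some $\Omega(N)\times\{|w_k|<1/N\}$ and whose Taylor coefficients in $w$ lie in $\cA^{r,n}$. For fixed variables, these functions form an algebra closed under partial derivatives.

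\begin{lemma}[Substitution]\label{lem:sub}
Let $H(\tilde\zeta_1,\dots,\tilde\zeta_m,\tilde z,w)$ lie in $\cB$. Substitute
\[
\tilde\zeta_i=\alpha_i\cdot\zeta+c_i+S_i\qquad(1\le i\le m),
\]
where $c_i\in\R$, the $S_i\in\cA^{r,n}$ are small, and the $\alpha_i>0$ have strictly increasing levels. Let $L$ be the level of $\alpha_m$, with $L=0$ if $m=0$. Substitute small elements of $\cA^{r,n}$ for the $\tilde z_k$ and $w_k$, and suppose that each $w_k$ is zero or has an exponent of level greater than $L$. Then the composite lies in $\cA^{r,n}$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$ we are composing convergent power series. For $r\geq1$, replace each small argument with its $p$th approximant.

If $L<r$, then $\theta_r$ does not occur in any $\alpha_i\cdot\zeta$. For large $N'$ the arguments therefore send $\Omega_p(N',a',b')$ well inside the domain of $H$. Let $F_p$ be the composite with $H$.

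If $L=r$, then $w=0$. Let $F_p$ be the composite with the $p$th approximant of $H(\cdot,\cdot,0)$. To see that it is defined, let $\mu>0$ be the last coordinate of $\alpha_m$. Then $\re\tilde\zeta_m=\mu s_r(1+o(1))$ and $\im\tilde\zeta_m=\mu\theta_r+o(1)$. So \eqref{eq:wide} for $\zeta_r$ and $(N',a',b')$ implies \eqref{eq:wide} for $\tilde\zeta_m$ and $(N,a,b)$, with a margin, when $a'<a$, $b'<b$, and $N'$ is large.

In both cases (i) follows from Cauchy's estimates. Consider the \emph{truncated} arguments, in which each small element is replaced with its coefficient at $\lambda=0$. For large $s_r$, apply Taylor's formula at the truncated arguments to $H$ in the first case, and to each term of the series of its approximant in the second. This proves (ii). It also expresses each $F_\lambda$ as a polynomial in monomials, coefficients of the small arguments, exponentials of small elements of $\cA^{r-1,n}$, and derivatives of $H$ (or of its coefficients) at the truncated arguments. A truncated $w_k$ is zero or has the same exponent as $w_k$. Hence all these factors lie in $\cA^{r-1,n}$ by induction.
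\end{proof}

\begin{lemma}[Implicit functions]\label{lem:imp}
Let $F\in\cA^{r,n}$ have exponent $0$, with $F^*(0)=0$ and $\partial_{z_n}F^*(0)\ne0$. Then $F(\zeta,z_1,\dots,z_{n-1},B)=0$ for some small $B\in\cA^{r,n-1}$.
\end{lemma}

\begin{proof}
The case $r=0$ is classical. For $r\ge1$, the coefficient $F_0$ has a small root $B_0$ by induction. Choose approximants $F_p=F_0+O(e^{-cs_r})$. For large $N$ they are uniformly close to $F^*$ on a fixed polydisc in $z$. By Rouch\'e's theorem, each $F_p$ has a unique root $B_p$ near $0$. The derivative there is bounded away from zero, so $B_{p+1}-B_p=O(e^{-cp})$. The implicit function theorem in the Banach algebra of absolutely convergent series on a far half-plane gives (ii) for $B_p$, with constant term $B_0$. Every other coefficient of $B=\lim B_p$ is a polynomial in derivatives of the $F_\lambda$ at $B_0$ and in the reciprocal of $\partial_{z_n}F_0$ at $B_0$. These lie in $\cA^{r-1,n-1}$ by Lemma~\ref{lem:sub}.
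\end{proof}

\subsection{The fields $\cL$ and $\cH$}

Put $\ell(x)=(\ln_rx,\dots,\ln_2x,\ln x)$. Let $\cL_\C$ be the set of germs $F(\ell(x))$ with $r\in\N$ and $F\in\cA^{r,0}$. By Lemma~\ref{lem:sub}, we can always increase $r$. Let $\cH_\C=\{f(e^x):f\in\cL_\C\}$, which is the set of germs $G(\ell(x),x)$ with $G\in\cA^{r+1,0}$. Let $\cL$ and $\cH$ consist of the real-valued germs in $\cL_\C$ and $\cH_\C$.

\begin{proposition}\label{prop:L}
The sets $\cL\subset\cH$ are Hardy fields, and Theorem~\ref{thm:A}(a) holds.
\end{proposition}

\begin{proof}
Differentiation acts on $\cA^{r,0}$ as the operator $D=\sum_je^{-\zeta_j-\dots-\zeta_r}\partial/\partial\zeta_j$. Every element of $\cA^{r,0}$ is prepared. Lemma~\ref{lem:sub} therefore gives closure under reciprocals, powers, and analytic functions. It also gives closure under logarithms, since each $\ln_kx=e^{\ln_{k+1}x}$ is a monomial once $r>k$.

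Let $\varphi\in\cL$ tend to $+\infty$. Taking logarithms in the prepared form of $\ln_k\varphi$, we get $\ln_{k+1}\varphi=\beta_k\cdot\ell+c_k+S_k(\ell)$ with $\beta_k>0$ and $S_k$ small. The levels of the $\beta_k$ decrease strictly, because $\ln_{k+2}\varphi=o(\ln_{k+1}\varphi)$. So Lemma~\ref{lem:sub} gives $f\circ\varphi\in\cL$ for all $f\in\cL$. Finally, $f=(f\circ\ln)\circ\exp$ shows that $\cL\subset\cH$.
\end{proof}

\section{An o-minimality theorem}

Let $\cF$ be the set of real-valued germs of the form
\begin{equation}\label{eq:F}
f(x)=H\big(\ell(x),\,(e^{-A_i(x)})_i,\,(e^{-B_k(x)})_k\big),
\end{equation}
where $H(\zeta,z,w)\in\cB$, $A_i,B_k\in\cL$, $A_i\to+\infty$, and $B_k/\ln x\to+\infty$. This set contains $\cL$ and is closed under differentiation.

\begin{theorem}[O-minimality]\label{thm:omin}
All germs in $\cF$ are definable in one o-minimal expansion of\/ $\Ran$.
\end{theorem}

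We work in a nonprincipal ultrapower ${}^*\R$ and its complexification ${}^*\C$. A \emph{base point} is a point $(\zeta,z)\in{}^*\R^r\times{}^*\C^n$ such that the $z_k$ are infinitesimal and the ratios $\zeta_j/\zeta_{j-1}$ are positive and infinite, where $\zeta_0=1$. Every element of $\cA^{r,n}$ has a value at such a point.

A \emph{refinement} is a new base point $(\tilde\zeta,\tilde z)$ such that $\zeta$ is a subsequence of $\tilde\zeta$, together with small elements whose values at $(\tilde\zeta,\tilde z)$ are the $z_k$. By Lemma~\ref{lem:sub}, elements can be pulled back along a refinement, and prepared elements stay prepared.

After inserting at most one new coordinate in $\zeta$, any $y\in{}^*\R$ can be written as
\begin{equation}\label{eq:dec}
y=\alpha\cdot\zeta+(\text{a finite number}),\qquad\alpha\in\R^r.
\end{equation}
Indeed, as long as $y$ has the same order of magnitude as some $\zeta_j$, $j\geq1$, we subtract the real multiple of $\zeta_j$ that lowers this order. If the final remainder is infinite, we insert its absolute value. Applying \eqref{eq:dec} to $\ln|y|$, we see that any nonzero $y\in{}^*\C$ becomes $e^{\alpha\cdot\zeta}(\kappa+u)$, with $\kappa\in\C\setminus\{0\}$ and $u$ infinitesimal. If we adjoin $u$ as a new $z$-variable, then $y$ is the value of a prepared element.

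\begin{lemma}[Preparation]\label{lem:prep}
Given a base point and $F\in\cA^{r,n}$, there is a refinement with at most $n$ variables $z$ in which $F$ is prepared.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being known. We may assume that $F\neq0$ has exponent $0$. Write $z=(z',z_n)$. After a linear change of $z$, the function $F^*(0,z_n)$ has a finite order $d$ at $0$. We use a second induction on $d$. If $d=0$, then $F$ is prepared.

Let $d\ge1$. We translate $z_n$ by the root of $\partial_{z_n}^{d-1}F$ given by Lemma~\ref{lem:imp}. Then
\[
F=\sum_{k=0}^{d-2}F^{(k)}(\zeta,z')\,z_n^k+(\kappa_d+o(1))\,z_n^d,\qquad\kappa_d\ne0,
\]
where the Taylor coefficients $F^{(k)}$ lie in $\cA^{r,n-1}$. By the first induction, we may assume that they are all prepared. If $z_n=0$ at the base point, we substitute $z_n=0$ and are done.

Otherwise, we substitute $z_n=e^{-\gamma\cdot\zeta}(\kappa+u)$, where $\gamma>0$, $\kappa\ne0$, and the infinitesimal $u$ is the new last variable. Then
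\[
F=\sum_{k\in I}(\kappa_k+o(1))\,e^{-\alpha_k\cdot\zeta}(\kappa+u)^k,\qquad d\in I\subset\{0,\dots,d-2,d\},\quad\kappa_k\ne0.
\]
The new exponent of $F$ is $\alpha=\min\alpha_k$, and $F^*(0,u)=\sum_{\alpha_k=\alpha}\kappa_k(\kappa+u)^k$. This nonzero polynomial has degree at most $d$ and has no term in $(\kappa+u)^{d-1}$. It is therefore not a multiple of $u^d=((\kappa+u)-\kappa)^d$. So its order at $0$ is less than $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omin}]
Let $(\mathfrak F_m)$ be the smallest family of algebras that contains the polynomials and is closed under reciprocals of nowhere vanishing functions and under left composition with the following analytic functions:
\begin{itemize}
\item the exponential function;
\item $(t_k)_k\mapsto h\big((2t_k/(1+t_k^2))_k\big)$, where $h$ is analytic near a cube $[-1,1]^d$;
\item $t\mapsto f(x_0+t^2)$, where $f$ is analytic near $[x_0,\infty)$ and has its germ in $\cF$.
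\end{itemize}
This family has the closure properties in Theorem~\ref{thm:Lion}. If a map $P\in\mathfrak F_m^m$ has infinitely many regular zeros, then it has a regular zero $\xi\in{}^*\R^m\setminus\R^m$. We derive a contradiction by finding a nonzero vector in the kernel of its Jacobian matrix at $\xi$.

\smallskip\noindent\emph{Step 1: charts.} A \emph{tie} for the index $j$ is a prepared element $Y_j$ whose value at the base point is $\zeta_j$. A \emph{chart} consists of a base point, one tie for each of some of the indices, and elements $\Phi_1,\dots,\Phi_m$ with values $\xi_1,\dots,\xi_m$. By the discussion after \eqref{eq:dec}, charts exist, and any index can be tied after a refinement.

We let vectors $v\in{}^*\C^{r+n}$ act as directional derivatives at the base point. We call $v$ \emph{admissible} if $v\zeta_j=vY_j$ for every tie. A function $F$ of $(\zeta,z)$ \emph{represents} a function $\tau$ defined near $\xi$ if its value is $\tau(\xi)$ and
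\[
vF=\sum_k\partial_k\tau(\xi)\;v\Phi_k\qquad\text{for every admissible $v$.}
\]
This property persists when we refine the base point or add a tie.

\smallskip\noindent\emph{Step 2: each $\tau\in\mathfrak F_m$ is represented by an element of $\cA^{r,n}$, after enlarging the chart.} We argue by induction on the construction of $\tau$, preparing elements whenever needed. Sums, products, and reciprocals are clear. A prepared element with infinitesimal value is small. Hence Lemma~\ref{lem:sub} handles any analytic function at finite arguments, by expansion at their standard parts.

Let $F$ represent a real function $\tau$. By \eqref{eq:dec}, $\tau(\xi)-\alpha\cdot\zeta-c_0$ is infinitesimal for some $\alpha$ and some $c_0\in\R$. Tie every $j$ with $\alpha_j\ne0$. After preparation, $E=F-\sum\alpha_jY_j-c_0$ is small, and $e^{\alpha\cdot\zeta+c_0}e^E$ represents $e^\tau$. Similarly, if $\tau(\xi)>0$ and $F=\kappa e^{\beta\cdot\zeta}(1+S)$, then $\ln\tau$ is represented by
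\begin{equation}\label{eq:log}
\beta\cdot\zeta+\ln\kappa+\ln(1+S).
\end{equation}
It is also represented by the element of $\cA^{r,n}$ in which each $\zeta_j$ with $\beta_j\ne0$ is replaced with a tie $Y_j$.

It remains to represent $f(\tau)$, where $f$ is as in \eqref{eq:F} and $\tau(\xi)$ is positive and infinite. By the previous paragraph, $\ln\tau,\ln_2\tau,\dots$ are represented by expressions \eqref{eq:log} with $\beta>0$. Their levels decrease strictly, since each logarithm is infinitely smaller than the preceding one. Lemma~\ref{lem:sub} and the chain rule now give representatives of $A_i(\tau)$ and $B_k(\tau)$. We then obtain small prepared representatives of $e^{-A_i(\tau)}$ and $e^{-B_k(\tau)}$. The ratio $B_k(\tau)/\ln\tau$ is infinite at $\xi$. So the exponents of the latter representatives have levels above that of the expression \eqref{eq:log} for $\ln\tau$. Lemma~\ref{lem:sub} therefore applies to $H$.

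\smallskip\noindent\emph{Step 3: an admissible vector.} Choose a chart in which every component of $P$ is represented by a prepared element. These elements have value $0$, so they are identically $0$. Hence $(v\Phi_k)_k$ lies in the kernel of the Jacobian matrix for every admissible $v$. Some $\xi_k$ is nonstandard. We may assume that $\Phi_k$, minus the standard part of $\xi_k$ if $\xi_k$ is finite, is prepared. Its exponent is then nonzero.

For $1\le j\le r$, let $i(j)<j$ be the largest $i\ge0$ such that $\zeta_i/\ln\zeta_j$ is finite. Put $W_0=1$ and $W_j=\zeta_jW_{i(j)}$. The map $j\mapsto i(j)$ is nondecreasing. By induction, $W_j/W_{j-1}$ is infinite and $1\le W_j\le\zeta_j^{\,j}$. Let $v=\sum_jW_jy_j\,\partial/\partial\zeta_j$. If $F=\kappa e^{\beta\cdot\zeta}(1+S)$ is prepared and $\beta\ne0$ has level $i$, then \eqref{eq:der} gives
\begin{equation}\label{eq:v}
vF=F\,W_i\Big(\beta_iy_i+\sum_k\varepsilon_ky_k\Big),
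\end{equation}
where the $\varepsilon_k$ are infinitesimal and independent of $y$.

For a tie $F=Y_j$ we have $i=i(j)$ and $\beta_i>0$. So the condition $v\zeta_j=vY_j$ reads $y_j=\beta_{i(j)}y_{i(j)}+\sum_k\varepsilon_ky_k$. For each untied index, impose $y_j=1$. The standard part of this square system is triangular with unit diagonal. The system therefore has a finite solution, and all the $y_j$ have positive standard parts. The resulting vector $v$ is admissible, and \eqref{eq:v} shows that $v\Phi_k\ne0$. This is the desired contradiction.
\end{proof}

From now on, $\cS$ is the Pfaffian closure of the structure just obtained. It defines every germ in $\cH$ and in $\cE$.

\section{Existence and uniqueness results}

In this section we compute sums and integrals by averaging translates along complex contours. The contour depends on $p$. It follows the real axis until the domain \eqref{eq:wide} is wide enough, and only then turns.

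\subsection{Translations}

Let $r\ge1$. The flow of $D$ is $\zeta^t=\zeta+\tau$, where
\[
\tau_r=\ln(1+te^{-\zeta_r}),\qquad\tau_j=\ln(1+\tau_{j+1}e^{-\zeta_j})\quad(j<r).
\]
Thus $\ell(x)^t=\ell(x+t)$. Given $\eta>0$ and angles $\vartheta_-\le0\le\vartheta_+$, put $K_p=\lfloor p^{1-\eta}\rfloor+\frac12$ and
\[
Z_p=[0,K_p]\cup\{K_p+\rho e^{i\vartheta}:0\le\rho\le p+3,\ \vartheta_-\le\vartheta\le\vartheta_+\}.
\]
We join $0$ to $t\in Z_p$ along the real segment and then, if needed, along a ray from $K_p$.

\begin{lemma}\label{lem:flow}
Let $N$ be given. Suppose that $-b<\vartheta_-$, $\vartheta_+<a$, $a'<\min\{a,\pi+\vartheta_-\}$, and $b'<\min\{b,\pi-\vartheta_+\}$. If $\eta$ is small and $N'$ is large, then the following assertions hold for $\zeta\in\Omega_p(N',a',b')$ and $t\in Z_p$.
\begin{enumerate}
\item[(a)] $\zeta^t\in\Omega_p(N,a,b)$.
\item[(b)] Along the path to $t$, the total variation of $\im\tau_r$ and the negative variation of $\re\tau_r$ are at most $C$.
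\item[(c)] If $\zeta\in\Omega(N')$, then $\im\zeta_r^t$ lies between $\theta_r$ and $\arg t$, and $\zeta^u\in\Omega(N)$ for all real $u\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=e^{\zeta_r}$. If $|X|\ge p^{1+\eta}$, then $t/X=o(1)$, and (a) and (b) are clear.

Otherwise $p$ is large and $-b'(1+\eta)<\theta_r<a'(1+\eta)$. For small $\eta$, the angle between $X$ and $t$ stays away from $\pi$. Hence $|X+t|$ is comparable with $|X|+|t|$, and $\im\zeta_r^t$ lies between $\theta_r$ and $\arg t$. This proves (b), since the path consists of at most two segments. For real $t$, the number $|\theta_r|$ does not increase and $s_r$ decreases by at most $C$, so \eqref{eq:wide} persists. For nonreal $t$, we have $\re\zeta_r^t\ge(1-2\eta)\ln p$. The interval allowed by \eqref{eq:wide} then contains both $\theta_r$ and $\arg t$.

In all cases $|\im\tau_r|\le C$ and $\re\tau_r\ge-C$. For $j<r$, the number $e^{\zeta_j}$ is large and has a small argument. By downward induction on $j$, we get $\im\zeta_j^t=o(1)$, $\re\tau_j\ge-o(1)$, and $|\tau_j|\le o(1)|\tau_{j+1}|$. These bounds preserve the remaining inequalities of the cusp. The same argument proves (c).
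\end{proof}

Let $R_0\in\cA^{r,0}$ be the sum of a real constant $c_0$ and a small element. Let $A_1,\dots,A_l\in\cL$ tend to $+\infty$ and have bounded derivatives $A_i'=R_i(\ell)$, with limits $c_i\ge0$. For $i\geq1$ we have $R_i=\kappa e^{-\alpha\cdot\zeta}(1+S)$, with $\kappa>0$ and $0\le\alpha_r\le1$. We call $i$ \emph{low} if $A_i=O(\ln x)$, and \emph{high} otherwise. If $i$ is low, then $\alpha_r=1$ and $e^{\zeta_r}R_i$ is bounded. If $i$ is high, then $A_i/\ln x\to\infty$.

We form approximants $R_{i,p}$ by approximating the small elements in these expressions, and we set
\[
I_{i,p}(t)=\int_0^tR_{i,p}(\zeta^u)\,du\qquad(t\in Z_p,\ 0\le i\le l).
\]
By Lemma~\ref{lem:flow}, we have on $\Omega_p(N',a',b')$
\begin{equation}\label{eq:I1}
|I_{i,p}(t)-c_it|\le\varepsilon|t|,\qquad|I_{i,p+1}(t)-I_{i,p}(t)|\le Cpe^{-cp},
\end{equation}
wherever these terms are defined. Here $\varepsilon\to0$ as $N'\to\infty$, while $c$ does not depend on $N'$. If $|\vartheta_\pm|<\pi/2$, we also have
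\begin{equation}\label{eq:I2}
\re I_{i,p}\ge-C\ \text{ on $\Omega_p(N',a',b')$ for low $i$},\qquad\re I_{i,p}\ge0\ \text{ on $\Omega(N')$ for high $i$}.
\end{equation}
Indeed, for low $i$ the integrand is $d\tau_r$ times a bounded function with positive real part, so Lemma~\ref{lem:flow}(b) applies. For high $i$ the integrand has argument $\arg du-\alpha_r\im\zeta^u_r+o(1)$, which lies in $(-\pi/2,\pi/2)$ by Lemma~\ref{lem:flow}(c).

Finally, for large $s_r$ each $\tau_j$ is a convergent power series in $te^{-\zeta_r}$, whose coefficients are polynomials in $e^{-\zeta_1},\dots,e^{-\zeta_{r-1}}$. Taylor's formula therefore gives a convergent expansion
\begin{equation}\label{eq:I3}
I_{i,p}(t)=\rho_it+\sum_{\lambda>0}P_{i,p,\lambda}(t)\,e^{-\lambda\zeta_r}.
\end{equation}
Here $\rho_i=c_i+o(1)$ lies in $\cA^{r-1,0}$, and $\rho_i=0$ for low $i$. Each $P_{i,p,\lambda}$ is a polynomial in $t$ whose degree is bounded independently of $p$ and whose coefficients converge to elements of $\cA^{r-1,0}$ as $p\to\infty$.

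\subsection{A key proposition}

We use four sequences of linear functionals $T_p$ on functions $E$ holomorphic near $Z_p$.
\begin{enumerate}
\item[(T1)] For $c_0<0$: $T_pE=\sum_{k=0}^pE(k)$, with $\vartheta_\pm=0$.
\item[(T2)] For $c_0<0$: $T_pE=\int_0^pE(t)\,dt$, with $\vartheta_\pm=0$.
\item[(T3)] For $c_0>0$: $T_pE$ is the integral of $E$ along the path to $K_p+pe^{i\vartheta_+}$, with $\vartheta_-=0$ and $\pi/2<\vartheta_+<\min\{a,\pi-b'\}$.
\item[(T4)] For any $c_0$: fix $\vartheta\in(0,\pi/2)$ with $c_0\cos\vartheta<2\pi\sin\vartheta$, take $\vartheta_\pm=\pm\vartheta$, and set
\[
T_pE=\sum_{0\le k<K_p}E(k)-\int_0^{K_p}E(t)\,dt+\sum_\pm\int_{K_p}^{K_p+pe^{\pm i\vartheta}}\frac{E(t)\,dt}{e^{\mp2\pi it}-1}\,.
\]
\end{enumerate}
In each case, the conditions of Lemma~\ref{lem:flow} can be met with a fixed $a'>\pi/2$ and any given $b'<\pi/2$.

Suppose that $|E(t)|\le Me^{c_0\re t+\varepsilon|t|}$ on $Z_p$, with $\varepsilon$ small. Then the integrands decay exponentially along the rays. Since $K_p=o(p)$, the residue theorem gives
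\begin{equation}\label{eq:T}
|T_pE|\le CMe^{CK_p},\qquad|T_{p+1}E-T_pE|\le CMe^{-cp}.
\end{equation}
In the same way, up to an error $O(Me^{-cp})$ and for $0\le h\le1$,
\begin{equation}\label{eq:shift}
T_pE-T_pE(\cdot+h)=
\begin{cases}
E(0)&\text{in (T1), with $h=1$,}\\
\int_0^hE&\text{in (T2) and (T3),}\\
E(0)-\int_0^1E&\text{in (T4), with $h=1$.}
\end{cases}
\end{equation}
In particular, $T_p(e^{st})$ converges locally uniformly near $s=c_0$ to an analytic function $\phi(s)$. By \eqref{eq:shift}, this function is $1/(1-e^s)$ in (T1), $-1/s$ in (T2) and (T3), and $1/(1-e^s)+1/s$ in (T4). In (T4), the convergence holds near all of $(-\infty,c_0]$.

\begin{proposition}\label{prop:key}
Let $U(y_1,\dots,y_l)$ be a real convergent power series, with $l=0$ and $U=1$ in cases (T1)--(T3). Regard the low $y_i$ as $z$-variables and the high $y_i$ as $w$-variables. Put
\[
E_p(t)=e^{I_{0,p}(t)}\,U\big(y_1e^{-I_{1,p}(t)},\dots,y_le^{-I_{l,p}(t)}\big).
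\]
Then $H=\lim_pT_pE_p$ exists and lies in $\cB$. Let $g_0$ be a nonzero germ with $g_0'=R_0(\ell)\,g_0$, and put $g=g_0\,U(e^{-A})$ and $f=g_0\,H(\ell,e^{-A})$, where $e^{-A}=(e^{-A_i})_{i\geq1}$. Then
\[
\Delta f=-g\ \text{ in (T1)},\qquad f'=-g\ \text{ in (T2), (T3)},\qquad\Delta f(x)=\int_x^{x+1}g(t)\,dt-g(x)\ \text{ in (T4)}.
\]
In (T4), if $g_0$ is real, then so is $f$.
\end{proposition}

\begin{proof}
Let $\zeta\in\Omega(N')$ and let $y$ be small. By \eqref{eq:I2}, the arguments of $U$ stay well inside its domain of convergence. By \eqref{eq:I1},
\begin{equation}\label{eq:Ep}
|E_p(t)|\le Ce^{c_0\re t+\varepsilon|t|},\qquad|E_{p+1}(t)-E_p(t)|\le Ce^{-cp}e^{c_0\re t+\varepsilon|t|}.
\end{equation}
So \eqref{eq:T} shows that $T_pE_p$ converges exponentially fast to a bounded holomorphic function $H$.

Write $U=\sum_\nu U_\nu(z)w^\nu$. The Taylor coefficient $H_\nu$ is the limit of $T_pE_{p,\nu}$, where
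\[
E_{p,\nu}=\exp\Big(I_{0,p}-\sum_{i\text{ high}}\nu_iI_{i,p}\Big)\,U_\nu\big((y_ie^{-I_{i,p}})_{i\text{ low}}\big).
\]
We have $c_i\ge0$, and $\re t\ge0$ whenever $l\geq1$. So, by \eqref{eq:I1} and \eqref{eq:I2}, these functions satisfy \eqref{eq:Ep} on the whole of $\Omega_p(N',a',b')$, provided $N'$ is large in terms of $\nu$. Thus $T_pE_{p,\nu}$ satisfies condition (i) of Definition~\ref{def:app}. Condition (ii) follows from \eqref{eq:I3}.

Moreover, by \eqref{eq:I3} the coefficient of $e^{-\lambda\zeta_r}$ in $E_{p,\nu}(t)$ is $e^{\rho t}$ times a polynomial in $t$, where $\rho=\rho_0-\sum\nu_i\rho_i$. The coefficients of this polynomial converge to elements of $\cA^{r-1,n}$, and $T_p(t^je^{\rho t})\to\phi^{(j)}(\rho)$. Hence the coefficients of $H_\nu$ lie in $\cA^{r-1,n}$, by Lemma~\ref{lem:sub}. They do not depend on $b'$ or on the contours. By Lemma~\ref{lem:qa}(b), neither does $H_\nu$ once $a'+b'>\pi$. This proves that $H\in\cB$.

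Now let $E_p^x$ be $g_0(x)E_p$ evaluated at $(\ell(x),e^{-A(x)})$, for a fixed large $x$. At real points, $R_{i,p}$ differs from $R_i$ by $O(e^{-cp})$. For $0\le h\le1$ we therefore have $E_p^x(h)=g(x+h)+O(e^{-cp})$. By the additivity of the integrals $I_{i,p}$, we also have
\[
E_p^{x+h}(t)=E_p^x(t+h)+O\big(e^{-cp}e^{c_0\re t+\varepsilon|t|}\big)
\]
on the contour. The three equations now follow from \eqref{eq:T} and \eqref{eq:shift}.

Finally, let $g_0$ be real in case (T4). Fix $\vartheta'\in(\vartheta,b)$ and take $\eta$ small. For large $p$, the function $R_{i,p}(\ell(y))-\overline{R_{i,p}(\ell(\bar y))}$ is holomorphic and bounded for $|y|>p^{1-2\eta}$, $|\arg y|<\vartheta'$. It is $O(e^{-cp})$ on $[x,\infty)$. By the two-constants theorem, it is $O(e^{-cp})$ on $x+Z_p$, with a smaller $c$. Since $T_p$ commutes with conjugation, \eqref{eq:T} gives $\im T_pE_p^x\to0$.
\end{proof}

\subsection{Uniqueness}

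The principal germs form a vector space that is closed under complex conjugation. They have the following properties.

\begin{lemma}\label{lem:prin}
\begin{enumerate}
\item[(a)] A $1$-periodic principal germ is constant.
\item[(b)] Every germ in $\cH_\C$ is principal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\omega$ is $1$-periodic, then $\hat\omega(s)=(1-e^{-s})^{-1}\int_{x_0}^{x_0+1}\omega(x)e^{-sx}dx$. So $\varepsilon\,\hat\omega(\varepsilon+2\pi im)$ tends to the $m$th Fourier coefficient of $\omega$.

(b) By Lemma~\ref{lem:qa}(a), a germ in $\cH_\C$ is a finite sum of germs $e^{c_0x}G(\ell(x))$, with $G\in\cA^{r,0}$, plus an exponentially decaying germ. It suffices to extend the Laplace transform of $e^{c_0x}G(\ell(x))$ to $\C\setminus(-\infty,c_0]$.

Fix $\vartheta<\pi/2$, and write $G=G_2+\sum_p(G_{p+1}-G_p)$, using approximants of aperture $(a,b)$ with $b>\vartheta$. Take $\eta$ small and $x_0$ large. Along $\ell(y)$, the $p$th term is holomorphic and $O(e^{-cp}|y|^C)$ on $[x_0,\infty)$ and on the sector of half-angle $\vartheta$ with vertex $\max\{x_0,K_p\}$. Rotate its Laplace integral about this vertex to the direction $\pm\vartheta$. The result is holomorphic in the half-plane $\re((s-c_0)e^{\pm i\vartheta})>0$, where it is locally $O(e^{CK_p-cp})$. So the series converges there. Now let $\vartheta\to\pi/2$.
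\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Part (a) is Proposition~\ref{prop:L}. Let $g(x)=G(\ell(x),x)$ lie in $\cH_\C$, with $G(\zeta,X)\in\cA^{r+1,0}$, and write
\[
G=\sum_{\lambda\le0}G_\lambda(\zeta)e^{-\lambda X}+G^+,
\]
where $G^+$ has only positive exponents in $X$. For $G_\lambda\ne0$, put $g_\lambda(x)=e^{-\lambda x}G_\lambda(\ell(x))$. Proposition~\ref{prop:key} applies to the germ $g_\lambda$, with $R_0=-\lambda+DG_\lambda/G_\lambda$. (If $r=0$, then $G_\lambda$ is a constant and its conclusions are elementary.)

\smallskip\noindent\emph{The decaying part.} We claim that
\[
\sum_{k=0}^\infty G^+(\zeta^k,X+k)\qquad\text{and}\qquad\int_0^\infty G^+(\zeta^t,X+t)\,dt
\]
lie in $\cA^{r+1,0}$. As approximants, use the $p$th approximant of $G^+$ and stop at $k=p$ or $t=p$. By Lemma~\ref{lem:flow}(c), the arguments stay in the domain of that approximant. By Lemma~\ref{lem:qa}(a), the terms are $O(e^{-ct})$ and change by $O(e^{-cp-ct})$ from $p$ to $p+1$. So (i) and (ii) hold. For $\lambda>0$, the coefficients are $\sum_ke^{-\lambda k}G_\lambda(\zeta^k)$ and $\int_0^\infty e^{-\lambda t}G_\lambda(\zeta^t)\,dt$. These are $G_\lambda$ times the functions $H$ given by (T1) and (T2), so they lie in $\cA^{r,0}$. Thus the decaying part of $g$ has an antiderivative and an indefinite sum in $\cH_\C$.

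\smallskip\noindent\emph{Integration.} We show by induction on $r$ that every germ coming from $\cA^{r,0}$ has an antiderivative in $\cL_\C$. This is clear for $r=0$. Assume it for $r$. Then the germ $g$ above has an antiderivative in $\cH_\C$: we use (T3) for the terms with $\lambda<0$, the induction hypothesis for $\lambda=0$, and the claim for the rest. The change of variable $x\mapsto e^x$ now gives the statement for $r+1$. So both $\cL_\C$ and $\cH_\C$ are closed under integration.

\smallskip\noindent\emph{Summation.} For $\lambda\le0$, subtract the germ given by (T4) from an antiderivative of $g_\lambda$. The result is an indefinite sum of $g_\lambda$ in $\cH_\C$, and it lies in $\cL_\C$ if $\lambda=0$. Hence $\Delta f=g$ has a solution in $\cH_\C$, and in $\cL_\C$ when $g\in\cL_\C$.

\smallskip\noindent\emph{Real solutions.} Let $g$ be real. The imaginary part of an antiderivative is constant. The imaginary part of $f$ is periodic and principal, so it is constant by Lemma~\ref{lem:prin}. Subtracting these constants gives real solutions. Lemma~\ref{lem:prin} also gives the uniqueness statement in (b).

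Finally, if $g\in\cL$, then $g^{(q)}\to0$ for some $q$. Every derivative of $f$ and of $g$ eventually has a constant sign. So $f=c+\Sigma g$ by Theorem~\ref{thm:MZ}. Definability follows from Theorem~\ref{thm:omin}.\qed

\subsection{Proof of Theorem~\ref{thm:B}}

Two definable solutions differ by a definable periodic germ, which is constant. A definable germ is eventually $q$-convex or $q$-concave for every $q$, so Theorem~\ref{thm:MZ} gives the last statement. It remains to prove existence.

Let $g$ be as in \eqref{eq:E}. Call $A\in\cL$, and the corresponding variable, \emph{fast} if $A'\to+\infty$. Since $A_0\le Cx$, either $-A_0$ is fast or $A_0'$ is bounded. In the second case, we split off the terms of $U$ that contain a fast variable and absorb $e^{A_0}$ into that variable. This writes $g$ as a finite sum of germs of the following two kinds.

\smallskip\noindent\emph{First kind: all the derivatives $A_0',\dots,A_l'$ are bounded.} Apply (T4) with $g_0=e^{A_0}$. The germ $H(\ell,e^{-A})$ is real, so it lies in $\cF$. An antiderivative of $g$ is definable by Theorem~\ref{thm:Pf}. Subtracting $e^{A_0}H(\ell,e^{-A})$ from it gives a definable solution.

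\smallskip\noindent\emph{Second kind: $A_0=0$ and every term of $U$ contains a fast variable.} We show that $\sum_{k\ge0}g(x+k)$ lies in $\cF$. For each fast $A_i$, add $A_{i^+}=\Delta A_i\in\cL$ to the list. It tends to $+\infty$. Since germs in $\cL$ have polynomial growth, this process stops. The fast variables are $w$-variables. The others are low or high as before. With $\vartheta_\pm=0$ and $0\le k\le p$, define
\[
V_i(k)=y_ie^{-I_{i,p}(k)}\ \text{ if $i$ is not fast},\qquad V_i(k)=y_i\prod_{j<k}V_{i^+}(j)\ \text{ if $i$ is fast},
\]
and put $H_p=\sum_{k=0}^pU(V(k))$. At $(\ell(x),e^{-A(x)})$, the number $V_i(k)$ tends to $e^{-A_i(x+k)}$ as $p\to\infty$.

Let $\delta>0$ be small, $\zeta\in\Omega(N')$, and $|y_i|\le\delta$. By \eqref{eq:I2}, all $|V_i(k)|$ are at most $C\delta\le\frac12$, and the fast ones are at most $2^{-k}\delta$. Passing from $p$ to $p+1$ multiplies $V_i(k)$ by $\exp O(p^Ce^{-cp})$. Hence $|H_p|\le C$ and $|H_{p+1}-H_p|\le Ce^{-cp}$. The limit $H$ is bounded and holomorphic, and $H(\ell,e^{-A})=\sum_kg(x+k)$.

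By \eqref{eq:I1} and \eqref{eq:I2}, the same bounds hold on $\Omega_p(N',a',b')$ if we require $|w_i|\le\delta e^{-\varepsilon(p+1)}$. Fix $\nu$, and take $N'$ so large that $\varepsilon|\nu|<c/2$. Cauchy's estimates then show that the coefficients of $w^\nu$ in $H_p$ satisfy (i). They satisfy (ii) by \eqref{eq:I3}.

It remains to compute the coefficient of $w^\nu e^{-\lambda\zeta_r}$. Only the terms $U_\mu(z)w^\mu$ with $|\mu|\le|\nu|$ contribute. Suppose first that $w^\mu$ contains a fast variable $i$ such that $i^+$ is a $w$-variable. Then the $k$th summand has degree greater than $k$ in $w$. So only finitely many $k$ contribute, and by \eqref{eq:I3} each contributes an element of $\cA^{r-1,n}$.

Otherwise, only $\mu=\nu$ contributes. By \eqref{eq:I3}, the $k$th summand then contributes $Q^k$ times a polynomial in $k$, whose coefficients converge to elements of $\cA^{r-1,n}$. Here
\[
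Q=\prod_{i\text{ fast}}y_{i^+}^{\nu_i}\prod_{i\text{ high, not fast}}e^{-\nu_i\rho_i}
\]
is small, because it contains a $z$-variable. The sums $\sum_kk^jQ^k$ are analytic functions of $Q$. Hence $H\in\cB$, which completes the proof.\qed

\section{Applications}

The first corollary says in what sense nested sums behave like elementary functions. It holds because $\cS$ is o-minimal and is its own Pfaffian closure.

\begin{corollary}[No oscillation]
Start from $\cH$ and the solutions in Theorem~\ref{thm:B}. Every germ obtained from them by finitely many arithmetic operations, exponentials, logarithms, compositions, compositional inversions, derivatives, and antiderivatives is eventually $q$-convex or $q$-concave for every $q$. In each definable family of functions of one variable, the number of isolated zeros is uniformly bounded.
\end{corollary}

The final chapter of \cite{MZ} asks for a linear extension of $\Sigma$ that covers exponential growth, and for a treatment of the equation $f(x+1)-\beta f(x)=g(x)$. On $\cH$, Theorem~\ref{thm:A} answers the first question: modulo constants, the principal solution is linear in $g$ and commutes with translation and differentiation. We now answer the second.

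\begin{corollary}
For every $g\in\cH$ and every real $\beta\ne0$, the equation $f(x+1)-\beta f(x)=g(x)$ has a solution in $\cH$.
\end{corollary}

\begin{proof}
If $\beta>0$, multiply an indefinite sum of $\beta^{-x-1}g(x)$ by $\beta^x$. Let $\beta<0$. The field $\cH$ is closed under affine changes of $x$ with positive slope. So the first case gives $f\in\cH$ with $f(x+2)-\beta^2f(x)=g(x+1)+\beta g(x)$. The error $E(x)=f(x+1)-\beta f(x)-g(x)$ satisfies $E(x+1)=|\beta|E(x)$. Hence $E=\kappa|\beta|^x$ for a constant $\kappa$, and $f-\frac\kappa2|\beta|^{x-1}$ is a solution.
\end{proof}

\begin{corollary}
Every $g\in\cE$ has $\cS$-definable repeated sums of all orders.
\end{corollary}

\begin{proof}
Consider the span of the germs $Pf$, where $P$ is a polynomial, $f$ is definable, and $\Delta f\in\cE$. Choose a polynomial $Q$ with $\Delta Q=P$. Then $Pf=\Delta(Qf)-Q(x+1)\Delta f$, and the last term lies in $\cE$. By Theorem~\ref{thm:B}, every member of this span has an indefinite sum in the span.
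\end{proof}

We end this section by showing that some restriction on the exponentials in $g$ is needed if the sums are to be analytic.

\begin{proposition}\label{prop:nowhere}
The function $g(x)=\exp(-e^{x^2})$ is entire, definable in $\Ran$, and in the domain of\/ $\Sigma$, but $\Sigma g$ is nowhere analytic on $(0,\infty)$.
\end{proposition}

\begin{proof}
Up to sign and an additive constant, $\Sigma g$ is $f(x)=\sum_{k\ge0}g(x+k)$. Suppose that $f$ is holomorphic and bounded on a disc $|y-x_0|<\rho<\min\{x_0,\frac12\}$. Put $f_k(y)=f(y)-\sum_{j<k}g(y+j)$ and $M_k=e^{(x_0+k)^2}$. On the disc, $\ln|f_k|\le e^{(x_0+k-1+\rho)^2}+O(\ln k)=o(M_k)$. On $[x_0,x_0+\rho/2]$, we have $\ln f_k\le1-M_k$ for large $k$. The two-constants theorem gives $\ln f_k(x_0-\rho/2)\le-cM_k$. But $\ln f_k(x_0-\rho/2)\ge-e^{(x_0+k-\rho/2)^2}=-o(M_k)$, a contradiction.
\end{proof}

\section{Historical notes}

The closest earlier results are those of van den Dries and Speissegger \cite{DS} and of Rolin, Servi, and Speissegger \cite{RSS}. They prove o-minimality for series that are multisummable in the positive real direction, with integer and real exponents respectively, and they obtain $\Gamma$ as an example. Neither proves closure under $\Sigma$. Already $\Sigma(1/\ln x)$ involves the logarithmic integral, whose expansion in $1/\ln x$ is not summable in that direction, and the closure must contain sums of functions of this sum.

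Multisummability of formal solutions to analytic difference equations was studied by Braaksma and Faber \cite{BF}. Closure properties of this general kind belong to \'Ecalle's program of analyzable functions \cite{Eca} (see also \cite{ADH}), from which we use no result. Repeated principal indefinite sums were studied by Lamby and Marichal \cite{LM}.

Several of our tools are adapted from earlier work. Approximants on shrinking domains go back to Tougeron \cite{Tou} and are used in \cite{DS,RSS}. Lemma~\ref{lem:qa}(b) is a form of the relative Watson lemma of Malgrange and Ramis \cite{MR}. The reduction in Lemma~\ref{lem:prep} is the Tschirnhaus argument familiar from \cite{BiM}, and our treatment of $\exp$ is inspired by \cite{DMM94}. The functional (T3) is a lateral Laplace integral. The functional (T4) is a form of the Abel--Plana formula, and contour integrals of this type appear in N\"orlund's theory of principal solutions \cite{Nor}. Lion's criterion was recently combined with ultrapowers by Chernikov, Kaplan, and Padgett \cite{CKP} to treat Abel's equation. Asymptotic expansions on nested complex domains also appear in the recent work \cite{OAI} on limit cycles.

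\section{Conclusion}

We have shown that indefinite summation preserves o-minimality throughout a class closed under composition and integration, and that it extends to a field of germs of exponential growth. The following questions remain open.
\begin{itemize}
\item Is there an o-minimal expansion of $\Ran$ that defines the germ of $\Sigma g$ for every definable $g$ in the domain of $\Sigma$? By Proposition~\ref{prop:nowhere}, it would define a nowhere analytic function.
\item Is the solution in Theorem~\ref{thm:B} contained in a definable Hardy field that is again closed under summation for germs of at most exponential growth?
\item Does Theorem~\ref{thm:B} extend to faster growth, for instance to $g=\Gamma$?
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{ADH} M. Aschenbrenner, L. van den Dries, and J. van der Hoeven. On numbers, germs, and transseries. Proc. ICM 2018; arXiv:1711.06936.
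\bibitem{BiM} E. Bierstone and P. Milman. Semianalytic and subanalytic sets. \emph{Publ. Math. IH\'ES} 67 (1988), 5--42.
\bibitem{BM} H. Bohr and J. Mollerup. \emph{L\ae rebog i matematisk Analyse}, vol.~III. Copenhagen, 1922.
\bibitem{BF} B. Braaksma and B. Faber. Multisummability for some classes of difference equations. \emph{Ann. Inst. Fourier} 46 (1996), 183--217.
\bibitem{CKP} A. Chernikov, E. Kaplan, and A. Padgett. A transexponential o-minimal structure. arXiv:2612.33644.
\bibitem{DMM94} L. van den Dries, A. Macintyre, and D. Marker. The elementary theory of restricted analytic fields with exponentiation. \emph{Ann. of Math.} 140 (1994), 183--205.
\bibitem{DMM97} L. van den Dries, A. Macintyre, and D. Marker. Logarithmic-exponential power series. \emph{J. London Math. Soc.} 56 (1997), 417--434.
\bibitem{DS} L. van den Dries and P. Speissegger. The field of reals with multisummable series and the exponential function. \emph{Proc. London Math. Soc.} 81 (2000), 513--565.
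\bibitem{Eca} J. \'Ecalle. \emph{Introduction aux fonctions analysables et preuve constructive de la conjecture de Dulac}. Hermann, 1992.
\bibitem{Kru} W. Krull. Bemerkungen zur Differenzengleichung $g(x+1)-g(x)=\varphi(x)$. \emph{Math. Nachr.} 1 (1948), 365--376.
\bibitem{LM} T. Lamby and J.-L. Marichal. Repeated principal indefinite summation. arXiv:2602.23025.
\bibitem{Lio} J.-M. Lion. Finitude simple et structures o-minimales. \emph{J. Symbolic Logic} 67 (2002), 1616--1622.
\bibitem{MR} B. Malgrange and J.-P. Ramis. Fonctions multisommables. \emph{Ann. Inst. Fourier} 42 (1992), 353--368.
\bibitem{MZ} J.-L. Marichal and N. Zena\"idi. \emph{A Generalization of Bohr-Mollerup's Theorem for Higher Order Convex Functions}. Springer, 2022; arXiv:2009.14742.
\bibitem{Nor} N. E. N\"orlund. \emph{Vorlesungen \"uber Differenzenrechnung}. Springer, 1924.
\bibitem{OAI} OpenAI. Uniform bounds for planar polynomial limit cycles. Preprint, 2026.
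\bibitem{RSS} J.-P. Rolin, T. Servi, and P. Speissegger. Multisummability for generalized power series. arXiv:2203.15047.
\bibitem{Spe} P. Speissegger. The Pfaffian closure of an o-minimal structure. \emph{J. Reine Angew. Math.} 508 (1999), 189--211.
\bibitem{Tou} J.-Cl. Tougeron. Sur les ensembles semi-analytiques avec conditions Gevrey au bord. \emph{Ann. Sci. \'Ecole Norm. Sup.} 27 (1994), 173--208.
\bibitem{Web} R. Webster. Log-convex solutions to the functional equation $f(x+1)=g(x)f(x)$: $\Gamma$-type functions. \emph{J. Math. Anal. Appl.} 209 (1997), 605--623.
\bibitem{Wil} A. J. Wilkie. A theorem of the complement and some new o-minimal structures. \emph{Selecta Math.} 5 (1999), 397--421.
\end{thebibliography}

\end{document}
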